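\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem*{cl}{Claim}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\textsc{Fixed points of asymptotically nonexpansive maps on hyperconvex metric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every asymptotically nonexpansive self-map of a bounded hyperconvex (or injective) metric space has a fixed point, and that its fixed point set is hyperconvex. Previously only approximate fixed points were known to exist. The theorem extends to the actions of a semigroup precisely when this semigroup is left reversible. Furthermore, we show by an example that the asymptotic Lipschitz constant $1$ is optimal: for every $k>1$ the unit ball of $l_\infty$ has a self-map without fixed points all of whose iterates are $k$-Lipschitz.
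\end{abstract}

\section{Introduction}

Hyperconvexity is a Helly property for balls. In a \emph{hyperconvex} metric space $(X,d)$, closed balls $B(x_i,r_i)$, $i\in I$, have a common point as soon as $d(x_i,x_j)\leq r_i+r_j$ for all $i,j$. By a theorem of Aronszajn and Panitchpakdi \cite{aronszajn}, this property characterizes the injective metric spaces. The balls of $l_\infty$ and all complete $\mathbb{R}$-trees have it, and many more examples arise from the gluing theorems of Miesch \cite{miesch} and of Miesch and Pav\'on \cite{mieschpavon}. One of the main reasons for the interest in these spaces is their fixed point property, which goes back to Sine \cite{sine} and Soardi \cite{soardi}. In the form due to Baillon \cite{baillon}, it says that the common fixed points of a commuting family of nonexpansive (that is, $1$-Lipschitz) self-maps of a bounded hyperconvex space form a non-empty hyperconvex set. We refer to \cite{espinola} for a survey.

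A map $T\colon X\to X$ is \emph{asymptotically nonexpansive} if the Lipschitz constants of its iterates satisfy $\limsup_n \Lip(T^n)\leq 1$. Goebel and Kirk \cite{goebelkirk} introduced these maps in 1972 and found fixed points for them in bounded closed convex subsets of uniformly convex Banach spaces. The problem of doing the same in bounded hyperconvex spaces is the subject of Khamsi's paper \cite{khamsi04}, whose main result is that $\inf_x d(x,Tx)=0$. To our knowledge, the existence of a fixed point has remained open even for the unit ball of $l_\infty$. We solve this problem under a weaker hypothesis. Define the \emph{defect} of a map $f\colon X\to X$ by
\begin{equation*}
	e(f)=\sup_{x,y\in X}\bigl(d(f(x),f(y))-d(x,y)\bigr)\geq 0 .
\end{equation*}
On a bounded space every asymptotically nonexpansive map satisfies $e(T^n)\to 0$. The latter condition is known as asymptotic nonexpansiveness in the intermediate sense \cite{bruck}. Our main result is proved in Section~\ref{sec:countable}.

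\begin{thm}\label{thm:main}
	Every asymptotically nonexpansive self-map $T$ of a bounded hyperconvex metric space $X$ has a fixed point. Its fixed point set is hyperconvex and hence a nonexpansive retract of $X$. The same conclusions hold whenever $e(T^n)\to 0$ and some iterate of $T$ is continuous.
\end{thm}

The usual approach to such theorems is through asymptotic centers of forward orbits. In metric spaces with uniform normal structure it was carried out by Lim and Xu \cite{limxu}, who needed an additional hypothesis, called property~(P), in place of the weak topology. We use backward orbits instead. Their existence comes from the following statement, which can be read as a version of Baillon's intersection theorem \cite{baillon} with almost nonexpansive maps in the role of the inclusions. It is proved in Section~\ref{sec:backward}.

\begin{prop}\label{prop:backward intro}
	Let $f_1,f_2,\dots$ be continuous self-maps of a bounded hyperconvex space $X$. Suppose that $\sum_j e(f_j)<\infty$ and that $\lim_{j\to\infty}e(f_i\circ\dots\circ f_j)=0$ for every $i$. Then there are points $x_0,x_1,\ldots\in X$ with $f_j(x_j)=x_{j-1}$ for all $j\geq1$.
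\end{prop}

The method is not restricted to a single map, nor to commuting maps. A semigroup $S$ is \emph{left reversible} if $sS\cap tS\neq\emptyset$ for all $s,t\in S$. Commutative semigroups, groups and left amenable discrete semigroups are of this kind. We say that an action of $S$ on $X$ has \emph{vanishing defect} if for every $\varepsilon>0$ there is some $s\in S$ such that $e(t)\leq\varepsilon$ for all $t\in sS$. In Section~\ref{sec:general} we determine all semigroups for which Theorem~\ref{thm:main} holds.

\begin{thm}\label{thm:semigroups}
	For a semigroup $S$ the following are equivalent.
	\begin{enumerate}[(i)]
		\item $S$ is left reversible.
		\item Whenever $S$ acts on a bounded hyperconvex space by continuous maps and with vanishing defect, the set of common fixed points is non-empty and hyperconvex.
		\item Every action of $S$ by nonexpansive maps on a bounded hyperconvex space has a common fixed point.
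	\end{enumerate}
\end{thm}

For nonexpansive actions this contains Baillon's theorem as well as the fixed point theorem for isometry groups of bounded hyperconvex spaces \cite[Proposition~1.2]{lang}. Its classical counterparts for convex subsets of Banach spaces are due to Mitchell \cite{mitchell} and Lim \cite{lim}. Our proof yields a common fixed point in every bounded complete metric space with uniform normal structure, without property~(P); see Theorem~\ref{thm:general} and the remark after Definition~\ref{def:normal}.

In Banach spaces with uniform normal structure there is room to spare: by Casini and Maluta \cite{casini} there is some $k>1$ such that $\sup_n\Lip(T^n)<k$ already forces a fixed point on bounded closed convex sets. On bounded hyperconvex spaces this is true with $k=\sqrt2$ in the presence of property~(P), see \cite{limxu}, and see \cite{huanghong} for a version for left reversible semigroups. Wi\'snicki and Wo\'sko \cite{wisnicki} obtained the constant $\sqrt2$ without property~(P) for actions of groups. In Section~\ref{sec:example} we show that for a single map on a general bounded hyperconvex space no constant $k>1$ works. Thus the bound $1$ on $\limsup_n\Lip(T^n)$ in Theorem~\ref{thm:main} is sharp.

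\begin{thm}\label{thm:example}
	For every $k>1$ there is a self-map $T$ of the closed unit ball of $l_\infty$ which has no fixed point, and no periodic point, although
	\begin{equation*}
		\|x-y\|\leq\|T^nx-T^ny\|\leq k\,\|x-y\|
	\end{equation*}
	for all $x,y$ in the ball and all $n\geq 1$.
\end{thm}

\section{Preliminaries}

Metric spaces and semigroups are always non-empty, and semigroups carry no topology. All balls $B(x,r)=\{y\in X: d(x,y)\leq r\}$ are closed, and the intersection of the empty family of balls is $X$. The space $l_\infty$ is taken over the reals. We write $\Fix(T)$ and $\Fix(S)$ for the set of fixed points of a map $T$ and the set of common fixed points of an action of $S$.

\begin{definition}\label{def:admissible}
	The \emph{admissible} subsets of a bounded metric space $X$ are the non-empty intersections of balls. For non-empty $M\subset X$ we let $\cov(M)$ be the intersection of all balls containing $M$, which is the smallest admissible set containing $M$.
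\end{definition}

Only two properties of hyperconvex spaces enter the construction of fixed points.

\begin{definition}\label{def:normal}
	A bounded metric space $X$ has \emph{compact uniformly normal structure} with constant $c\in(0,1)$ if the following conditions hold.
	\begin{enumerate}
		\item[(C)] A family of balls has a common point provided that each of its finite subfamilies has one.
		\item[(N)] Every admissible set $A$ contains a point $z$ with $A\subset B(z,c\diam A)$.
	\end{enumerate}
\end{definition}

\begin{rmk}
	Condition (N) is uniform normal structure. In a bounded complete metric space it implies (C), see \cite{khamsi89,kulesza}. The proofs below do not use this fact.
\end{rmk}

The next two lemmas are standard.

\begin{lem}\label{lem:hyperconvex}
	A bounded hyperconvex space has compact uniformly normal structure with constant $\frac12$.
\end{lem}

\begin{proof}
	If two balls meet, then the distance of their centers is at most the sum of their radii. This gives (C). Let $A=\bigcap_i B(x_i,r_i)$ be non-empty and let $D=\diam A$. The balls $B(x_i,r_i)$ together with the balls $B(a,\frac D2)$, $a\in A$, satisfy the inequalities in the definition of hyperconvexity. Any common point $z$ is as required in (N).
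\end{proof}

\begin{lem}\label{lem:basic}
	Let $X$ have compact uniformly normal structure with constant $c$.
	\begin{enumerate}[(i)]
		\item For non-empty $M\subset X$ we have $\diam\cov(M)=\diam M$, and there is some $z\in\cov(M)$ with $M\subset B(z,c\diam M)$.
		\item The intersection of a chain of admissible sets is admissible.
		\item $X$ is complete.
	\end{enumerate}
\end{lem}

\begin{proof}
	Let $D=\diam M$. For $y\in M$ the ball $B(y,D)$ contains $M$ and hence $\cov(M)$. Therefore, for $x\in\cov(M)$, the ball $B(x,D)$ contains $M$ and hence $\cov(M)$. This shows that $\diam\cov(M)=D$, and the rest of (i) follows from (N). Assertion (ii) is immediate from (C). Finally, if $(x_n)_n$ is a Cauchy sequence, then by (C) the balls $B(x_n,\sup_{m\geq n}d(x_n,x_m))$ have a common point, and the sequence converges to it.
\end{proof}

The following notion is taken from \cite{khamsi96}.

\begin{definition}\label{def:retract}
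	A non-empty set $F\subset X$ is a \emph{one-local retract} of $X$ if every family of balls with centers in $F$ which has a common point in $X$ also has one in $F$.
\end{definition}

\begin{rmk}
	Directly from the definitions, the one-local retracts of a hyperconvex space are its non-empty hyperconvex subsets.
\end{rmk}

By a \emph{right ideal} of a semigroup $S$ we mean a non-empty set $R\subset S$ with $RS\subset R$. Each set $sS$ is a right ideal, and each right ideal contains such a set. Hence an action has vanishing defect if and only if for every $\varepsilon>0$ there is a right ideal on which $e\leq\varepsilon$.

\begin{lem}\label{lem:ideals}
	Let $S$ be left reversible. Then finite intersections of right ideals are right ideals. Moreover, if $R$ is a right ideal and $w\in S$, then $\{t\in S: wt\in R\}$ is a right ideal.
\end{lem}

\begin{proof}
	Only non-emptiness is in question. If $R,R'$ are right ideals, $s\in R$ and $s'\in R'$, then $\emptyset\neq sS\cap s'S\subset R\cap R'$. In particular $wS\cap R\neq\emptyset$, which is the second claim.
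\end{proof}

\section{Backward orbits}\label{sec:backward}

Throughout this section $X$ has compact uniformly normal structure with constant $c$. We are given maps $f_1,f_2,\ldots\colon X\to X$ with $\sum_j e(f_j)<\infty$, and we put
\begin{equation*}
	\delta_j=\sum_{l>j}e(f_l)\qquad(j\geq0).
\end{equation*}
Thus $\delta_{j-1}=\delta_j+e(f_j)$ and $\delta_j\to0$.

\begin{definition}\label{def:tower}
	A \emph{tower} is a sequence $(A_j)_{j\geq0}$ of admissible sets such that $f_j(A_j)\subset A_{j-1}$ for all $j\geq1$.
\end{definition}

The proof of the next lemma is modeled on Kirk's minimal set argument \cite{kirk65}, applied to a whole sequence of sets at once as in \cite{baillon}. The numbers $\delta_j$ absorb the defects exactly, so that the sets of approximate centers form a tower again.

\begin{lem}\label{lem:tower}
	For every tower $(A_j)_j$ there is a tower $(M_j)_j$ with $M_j\subset A_j$ and $\diam M_j\leq\delta_j$ for all $j$.
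\end{lem}

\begin{proof}
	Order the towers by termwise inclusion. By Lemma~\ref{lem:basic}(ii) the termwise intersection of a chain of towers is a tower. Hence Zorn's Lemma provides a minimal tower $(M_j)_j$ below $(A_j)_j$.

	The sets $M'_{j}=\cov(f_{j+1}(M_{j+1}))$ are contained in $M_j$, and they form a tower because $f_j(M'_j)\subset f_j(M_j)\subset M'_{j-1}$. By minimality,
	\begin{equation}\label{eq:cov}
		M_{j-1}=\cov(f_j(M_j))\qquad(j\geq1).
	\end{equation}
	With Lemma~\ref{lem:basic}(i) we get $\diam M_{j-1}\leq\diam M_j+e(f_j)$, and therefore $\diam M_j\leq\diam M_l+\delta_j$ for all $l>j$. Setting $D=\limsup_l\diam M_l$, we obtain
	\begin{equation*}
		\diam M_j\leq D+\delta_j .
	\end{equation*}
	Now define
	\begin{equation*}
		C_j=\{z\in M_j: M_j\subset B(z,cD+\delta_j)\}=M_j\cap\bigcap_{y\in M_j}B(y,cD+\delta_j).
	\end{equation*}
	Since $c\diam M_j\leq cD+\delta_j$, these sets are non-empty by (N), hence admissible. Let $j\geq1$ and $z\in C_j$. For every $y\in M_j$ we have
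	\begin{equation*}
		d(f_j(z),f_j(y))\leq cD+\delta_j+e(f_j)=cD+\delta_{j-1}.
	\end{equation*}
	So the ball $B(f_j(z),cD+\delta_{j-1})$ contains $f_j(M_j)$, and by \eqref{eq:cov} it contains $M_{j-1}$. As $f_j(z)\in M_{j-1}$, this means that $f_j(z)\in C_{j-1}$. Hence $(C_j)_j$ is a tower, and minimality gives $C_j=M_j$ for all $j$. Consequently
	\begin{equation*}
		\diam M_j\leq cD+\delta_j .
	\end{equation*}
	Letting $j\to\infty$ we find $D\leq cD$. Thus $D=0$ and $\diam M_j\leq\delta_j$.
\end{proof}

For $A_j=X$ the following result gives Proposition~\ref{prop:backward intro}.

\begin{prop}\label{prop:backward}
	Assume in addition that the maps $f_j$ are continuous and that the compositions $w_{i,j}=f_{i+1}\circ\dots\circ f_j$ satisfy $\lim_{j\to\infty}e(w_{i,j})=0$ for every $i\geq0$. Then for every tower $(A_j)_j$ there are points $x_j\in A_j$ such that $f_j(x_j)=x_{j-1}$ for all $j\geq1$.
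\end{prop}

\begin{proof}
	Take $(M_j)_j$ from Lemma~\ref{lem:tower} and pick $z_j\in M_j$. For fixed $i$, the sets $w_{i,j}(M_j)$, $j>i$, form a decreasing sequence of subsets of $M_i$, and
	\begin{equation*}
		\diam w_{i,j}(M_j)\leq\delta_j+e(w_{i,j})\longrightarrow0\qquad(j\to\infty).
	\end{equation*}
	Hence $(w_{i,j}(z_j))_{j>i}$ is a Cauchy sequence. Since $X$ is complete and $M_i$ is closed, it has a limit $x_i\in M_i\subset A_i$. For $j>i\geq1$ we have $f_i(w_{i,j}(z_j))=w_{i-1,j}(z_j)$, and the continuity of $f_i$ yields $f_i(x_i)=x_{i-1}$.
\end{proof}

\section{Fixed points of countable semigroups}\label{sec:countable}

In this section $X$ again has compact uniformly normal structure with constant $c$, and $S$ is a countable left reversible semigroup which acts on $X$ by continuous maps and with vanishing defect. The case to keep in mind is that of the iterates of a single map.

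Admissible sets which are invariant under $S$ may be scarce. We replace them by intersections of balls whose centers can be traced backwards under the action.

\begin{definition}\label{def:divisible}
	A set $\mathcal{B}\subset X\times[0,\infty)$ is \emph{divisible} if for every $(b,r)\in\mathcal{B}$ and every $s\in S$ there is some $(b',r)\in\mathcal{B}$ with $sb'=b$. For $\delta\geq0$ we write
	\begin{equation*}
		A(\mathcal{B},\delta)=\bigcap_{(b,r)\in\mathcal{B}}B(b,r+\delta),\qquad A(\mathcal{B})=A(\mathcal{B},0)=\bigcap_{\delta>0}A(\mathcal{B},\delta).
	\end{equation*}
\end{definition}

Unions of divisible sets are divisible. It is essential that the error in the following lemma does not depend on $\mathcal{B}$, so that it does not accumulate when $\mathcal{B}$ is enlarged.

\begin{lem}\label{lem:almost invariant}
	If $\mathcal{B}$ is divisible, then $sA(\mathcal{B},\delta)\subset A(\mathcal{B},\delta+e(s))$ for all $s\in S$ and $\delta\geq0$.
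\end{lem}

\begin{proof}
	Let $z\in A(\mathcal{B},\delta)$ and $(b,r)\in\mathcal{B}$. Choose $(b',r)\in\mathcal{B}$ with $sb'=b$. Then $d(sz,b)\leq d(z,b')+e(s)\leq r+\delta+e(s)$.
\end{proof}

\begin{lem}\label{lem:onto}
	Let $\mathcal{B}$ be divisible with $A(\mathcal{B})\neq\emptyset$. Then there is a non-empty set $P\subset A(\mathcal{B})$ such that $sP=P$ for every $s\in S$.
\end{lem}

\begin{proof}
	Write $S=\{s_1,s_2,\dots\}$, allowing repetitions. Since the defect vanishes, Lemma~\ref{lem:ideals} gives right ideals $R_1\supset R_2\supset\dots$ such that
	\begin{equation}\label{eq:ideals}
		R_j\subset s_jS\qquad\text{and}\qquad e(t)\leq2^{-j}\ \text{ for all }t\in R_j .
	\end{equation}
	We choose $t_1,t_2,\ldots\in S$ recursively in such a way that the products $w_{i,j}=t_{i+1}\cdots t_j$ satisfy
	\begin{equation}\label{eq:choice}
		w_{i,j}\in R_j\quad\text{and}\quad s_kw_{i,j}\in R_j\qquad\text{for all }0\leq i<j\text{ and }1\leq k\leq j .
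	\end{equation}
	This is possible. Indeed, once $t_1,\dots,t_{j-1}$ are fixed, \eqref{eq:choice} consists of the condition $t_j\in R_j$ and of finitely many conditions $wt_j\in R_j$ with given elements $w\in S$. By Lemma~\ref{lem:ideals} they have a common solution.

	Let $f_j$ be the map by which $t_j$ acts. By \eqref{eq:ideals} and \eqref{eq:choice} we have $e(w_{i,j})\leq2^{-j}$, and in particular $e(f_j)\leq2^{-j}$. Hence the hypotheses of Proposition~\ref{prop:backward} hold. With $\delta_j=\sum_{l>j}e(f_l)$, the sets $A_j=A(\mathcal{B},\delta_j)$ form a tower by Lemma~\ref{lem:almost invariant}. We therefore obtain points $x_j\in A(\mathcal{B},\delta_j)$ such that $x_i=w_{i,j}x_j$ for all $i<j$. Define
	\begin{equation*}
		P=\{sx_i: s\in S,\ i\geq0\}.
	\end{equation*}
	Clearly $sP\subset P$ for all $s\in S$.

	Let $p=s_kx_i\in P$. For every $j>\max\{i,k\}$ we have $p=u_jx_j$, where $u_j=s_kw_{i,j}\in R_j$. Lemma~\ref{lem:almost invariant} shows that $p\in A(\mathcal{B},\delta_j+2^{-j})$, and letting $j\to\infty$ we get $p\in A(\mathcal{B})$. Moreover, given $l\geq1$, take $j>\max\{i,k,l\}$. Then $u_j\in R_j\subset R_l\subset s_lS$, say $u_j=s_lv$ with $v\in S$, and so $p=s_l(vx_j)\in s_lP$. Hence $P\subset s_lP$ for all $l$.
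\end{proof}

The idea of passing to the centers of a set that is mapped onto itself appears in the work of DeMarr \cite{demarr} and Mitchell \cite{mitchell} on compact convex sets. Here we use it to enlarge a divisible set.

\begin{prop}\label{prop:countable}
	If $\mathcal{B}$ is divisible and $A(\mathcal{B})\neq\emptyset$, then $A(\mathcal{B})$ contains a common fixed point of $S$. In particular $\Fix(S)$ is non-empty and a one-local retract of $X$.
\end{prop}

\begin{proof}
	Consider all divisible sets $\mathcal{B}'\supset\mathcal{B}$ with $A(\mathcal{B}')\neq\emptyset$. By (C) the union of a non-empty chain of such sets is again such a set. So there is a maximal one, which we call $\mathcal{M}$. Let $P\subset A(\mathcal{M})$ be given by Lemma~\ref{lem:onto} and put $D=\diam P$. By Lemma~\ref{lem:basic}(i) there is a point
	\begin{equation*}
		z\in\cov(P)\subset A(\mathcal{M})\qquad\text{with}\qquad P\subset B(z,cD).
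	\end{equation*}
	As $sP=P$ for all $s\in S$, the set $\mathcal{M}'=\mathcal{M}\cup(P\times\{cD\})$ is divisible, and $z\in A(\mathcal{M}')$. Maximality gives $\mathcal{M}'=\mathcal{M}$. Hence
	\begin{equation*}
		P\subset A(\mathcal{M})\subset B(p,cD)\qquad\text{for every }p\in P .
	\end{equation*}
	It follows that $D\leq cD$. Thus $P$ consists of a single point, which is fixed by $S$ and lies in $A(\mathcal{M})\subset A(\mathcal{B})$.

	For the last assertion, note that every subset of $\Fix(S)\times[0,\infty)$ is divisible, including the empty one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	If $f\colon X\to X$ is $k$-Lipschitz with $k\geq1$, then $e(f)\leq(k-1)\diam X$. It is therefore enough to treat the case that $e(T^n)\to0$ and $T^N$ is continuous for some $N\geq1$. The additive semigroup of positive integers acts on $X$ by the continuous maps $T^{nN}$, with vanishing defect. By Lemma~\ref{lem:hyperconvex} and Proposition~\ref{prop:countable}, the set $F=\Fix(T^N)$ is a one-local retract of $X$, that is, non-empty and hyperconvex.

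	The map $T$ sends $F$ to itself, and for $x,y\in F$ and all $n$ we have
	\begin{equation*}
		d(Tx,Ty)=d(T^{nN+1}x,T^{nN+1}y)\leq d(x,y)+e(T^{nN+1}).
	\end{equation*}
	Hence $T|_F$ is nonexpansive. A second application of Proposition~\ref{prop:countable}, now in the space $F$, shows that $\Fix(T)=\Fix(T|_F)$ is non-empty and hyperconvex. Being injective \cite{aronszajn}, it is a nonexpansive retract of $X$.
\end{proof}

\begin{rmk}
	Theorem~\ref{thm:main} applies to the unit ball of the real Banach space $C(K)$ whenever the compact Hausdorff space $K$ is extremally disconnected, since this ball is then hyperconvex. According to a recent preprint of Barroso \cite{barroso}, for all other $K$ the ball even has a nonexpansive self-map without fixed points. So for these balls the fixed point properties for nonexpansive and for asymptotically nonexpansive maps coincide.
\end{rmk}

\section{Fixed points of arbitrary semigroups}\label{sec:general}

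To remove the countability assumption we need the following known intersection theorem. It is due to Baillon \cite{baillon} for hyperconvex spaces and to Khamsi \cite{khamsi96} for one-local retracts. We include their argument, which is short in our setting.

\begin{lem}\label{lem:chain}
	Let $X$ have compact uniformly normal structure. Let $(F_\alpha)_\alpha$ be a decreasing family of one-local retracts of $X$, indexed by a non-empty totally ordered set. Then $F=\bigcap_\alpha F_\alpha$ is non-empty and a one-local retract of $X$.
\end{lem}

\begin{proof}
	Let $A$ be a non-empty intersection of a family of balls with centers in $F$, where the family may be empty. We have to show that $A\cap F\neq\emptyset$.

	Call a non-empty set \emph{$\alpha$-admissible} if it is the intersection of $F_\alpha$ with a family of balls centered in $F_\alpha$. By (C) and Definition~\ref{def:retract}, the intersection of a chain of $\alpha$-admissible sets is $\alpha$-admissible. Consider the decreasing families $(N_\alpha)_\alpha$ in which each $N_\alpha$ is an $\alpha$-admissible subset of $A$. One of them is $(A\cap F_\alpha)_\alpha$, and by Zorn's Lemma there is a minimal one $(N_\alpha)_\alpha$. Put $U=\bigcup_\alpha N_\alpha$ and $D=\diam U$.

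	\begin{cl}
		If $x\in F_\beta$ and $N_\beta\subset B(x,r)$, then $U\subset B(x,r)$.
	\end{cl}

	For $\alpha\geq\beta$ the set $N_\alpha\cap B(x,r)$ equals $N_\alpha$. For $\alpha\leq\beta$ it contains $N_\beta$, and it is $\alpha$-admissible because $x\in F_\alpha$. These sets form a decreasing family, so the claim follows from minimality.

	Let $c$ be the constant in (N) and define
	\begin{equation*}
		C_\beta=N_\beta\cap\bigcap_{y\in N_\beta}B(y,cD).
	\end{equation*}
	By Lemma~\ref{lem:basic}(i) there is some $z\in\cov(N_\beta)$ with $N_\beta\subset B(z,cD)$. This point lies in all balls defining $N_\beta$ and in all balls $B(y,cD)$ with $y\in N_\beta$. Since $F_\beta$ is a one-local retract, $C_\beta$ is non-empty and hence $\beta$-admissible. By the claim,
	\begin{equation*}
		C_\beta=\{x\in N_\beta: U\subset B(x,cD)\},
	\end{equation*}
	so the family $(C_\beta)_\beta$ is decreasing. Minimality gives $C_\beta=N_\beta$ for all $\beta$, and thus $D\leq cD$. Therefore $U$ consists of a single point. This point belongs to every $N_\alpha$ and hence to $A\cap F$.
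\end{proof}

\begin{thm}\label{thm:general}
	Let $X$ have compact uniformly normal structure, and let $S$ be a left reversible semigroup acting on $X$ by continuous maps and with vanishing defect. Then $\Fix(S)$ is non-empty and a one-local retract of $X$.
\end{thm}

\begin{proof}
	We argue by transfinite induction on the cardinality $\kappa$ of $S$. The countable case is Proposition~\ref{prop:countable}. Let $\kappa$ be uncountable and write $S=\{s_\alpha:\alpha<\kappa\}$. Choose $r_1,r_2,\ldots\in S$ such that $e\leq\frac1n$ on $r_nS$. By left reversibility there are maps $a,b\colon S\times S\to S$ with
	\begin{equation*}
		s\,a(s,t)=t\,b(s,t)\qquad\text{for all }s,t\in S .
	\end{equation*}
	For $\alpha<\kappa$ let $S_\alpha$ be the smallest subsemigroup which contains all $r_n$ and all $s_\gamma$ with $\gamma\leq\alpha$, and which is closed under $a$ and $b$. Then $S_\alpha$ is left reversible, its action has vanishing defect, and its cardinality is at most $\max\{|\alpha|,\aleph_0\}<\kappa$. By induction the sets $\Fix(S_\alpha)$ form a decreasing family of one-local retracts. Their intersection is $\Fix(S)$, so Lemma~\ref{lem:chain} completes the proof.
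\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigroups}]
	That (i) implies (ii) follows from Lemma~\ref{lem:hyperconvex} and Theorem~\ref{thm:general}. Clearly (ii) implies (iii).

	Suppose that (i) fails, so that $S$ has two disjoint right ideals $R_0$ and $R_1$. Let $S^1$ be $S$ with an identity element $1$ adjoined, and equip
	\begin{equation*}
		X=\{x\colon S^1\to[0,1] \;:\; x=0\text{ on }R_0\text{ and }x=1\text{ on }R_1\}
	\end{equation*}
	with the supremum metric. This bounded space is a product of compact intervals and hence hyperconvex. The formula $(sx)(t)=x(ts)$ defines an action of $S$ on $X$ by nonexpansive maps. A common fixed point $x$ would satisfy $x(s)=(sx)(1)=x(1)$ for all $s\in S$, which is impossible since $x$ takes different values on $R_0$ and $R_1$. So (iii) fails.
\end{proof}

For commuting maps no uniformity over the family is needed.

\begin{cor}\label{cor:commuting}
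	The common fixed points of any commuting family of asymptotically nonexpansive self-maps of a bounded hyperconvex space $X$ form a non-empty hyperconvex set.
\end{cor}

\begin{proof}
	Well-order the family as $(T_\alpha)_{\alpha<\gamma}$, and for $\alpha\leq\gamma$ let $F_\alpha=\bigcap_{\beta<\alpha}\Fix(T_\beta)$, with $F_0=X$. By commutativity every $F_\alpha$ is invariant under all members of the family. It follows by transfinite induction that all $F_\alpha$ are non-empty and hyperconvex. At successor steps we apply Theorem~\ref{thm:main} to $T_\alpha|_{F_\alpha}$, and at limit steps we apply Lemma~\ref{lem:chain}.
\end{proof}

\section{Basic example}\label{sec:example}

We finally prove Theorem~\ref{thm:example}. The construction turns a single Lipschitz map without fixed points into a map whose iterates all obey the same Lipschitz bound. The device of shifting a sequence and inserting a function of its limit is borrowed from an example of Prus, an isometric self-map of $l_\infty$ with bounded orbits and no fixed point (see \cite{espinola}).

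\begin{proof}[Proof of Theorem~\ref{thm:example}]
	We may assume that $k=1+\varepsilon$ with $0<\varepsilon\leq1$. Let $Q=[0,1]^{\mathbb{N}}$ with the supremum metric. For $\xi=(\xi_1,\xi_2,\dots)\in Q$ put $\lambda(\xi)=\limsup_i\xi_i$ and
	\begin{equation*}
		g(\xi)=\bigl(1,\,(\xi_1-\lambda(\xi))^+,\,(\xi_2-\lambda(\xi))^+,\dots\bigr),
	\end{equation*}
	where $a^+=\max\{a,0\}$. The map $g\colon Q\to Q$ is $2$-Lipschitz and $\lambda(g(\xi))=0$ for all $\xi$. If $g(\xi)=\xi$, then $\lambda(\xi)=0$, and hence $\xi_1=1$ and $\xi_{i+1}=\xi_i$ for all $i$. This gives $\lambda(\xi)=1$, a contradiction. Therefore
	\begin{equation*}
		f(\xi)=(1-\varepsilon)\,\xi+\varepsilon\,g(\xi)
	\end{equation*}
	defines a $k$-Lipschitz self-map of $Q$ without fixed points.

	Now let $X=Q^{\mathbb{N}}$, again with the supremum metric. For $x=(x^1,x^2,\dots)\in X$ define $L(x)\in Q$ by $L(x)_i=\limsup_m x^m_i$. The map $L\colon X\to Q$ is nonexpansive. We set
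	\begin{equation*}
		T(x)=\bigl(f(L(x)),x^1,x^2,\dots\bigr).
	\end{equation*}
	Then $L(Tx)=L(x)$, so the map $f$ is never iterated:
	\begin{equation*}
		T^n(x)=\bigl(\underbrace{f(L(x)),\dots,f(L(x))}_{n\text{ times}},x^1,x^2,\dots\bigr).
	\end{equation*}
	For all $n\geq1$ we thus have
	\begin{equation}\label{eq:iterates}
		d(T^nx,T^ny)=\max\bigl\{d(f(L(x)),f(L(y))),\,d(x,y)\bigr\},
	\end{equation}
	and this number lies between $d(x,y)$ and $k\,d(x,y)$. If $T^nx=x$, then $x^m=f(L(x))$ for every $m$, and hence $L(x)=f(L(x))$, which is impossible.

	It remains to observe that $X=[0,1]^{\mathbb{N}\times\mathbb{N}}$ is isometric to a ball of radius $\frac12$ in $l_\infty$. Conjugating $T$ by a similarity, we obtain the desired self-map of the unit ball.
\end{proof}

\begin{rmk}
	By \eqref{eq:iterates}, the map $T$ preserves the metric $d'(x,y)=d(Tx,Ty)$, which satisfies $d\leq d'\leq kd$. So an arbitrarily small bi-Lipschitz change of the metric can destroy the fixed point property of a bounded hyperconvex space, even for distance preserving maps.
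\end{rmk}

\begin{rmk}
	The remaining hypotheses of Theorem~\ref{thm:main} cannot be dropped either. By Prus's example, boundedness of $X$ cannot be replaced by boundedness of the orbits. The map of $[0,1]$ given by $T(0)=1$ and $T(x)=\frac x2$ for $x>0$ satisfies $e(T^n)\to0$ and has no fixed point, so some continuity is needed. We do not know whether the theorem extends to continuous maps of asymptotically nonexpansive type in the sense of Kirk \cite{kirk74}, for which $\sup_y\bigl(d(T^nx,T^ny)-d(x,y)\bigr)$ is only required to tend to $0$ for each $x$ separately.
\end{rmk}

\end{document}
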